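\documentclass[a4paper, 11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\olim}{\lim\nolimits_\omega}

\title{A short proof of the continuity of the critical exponent under Gromov-Hausdorff convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
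\noindent We give an elementary proof of Cavallucci's theorem on equivariant Gromov-Hausdorff limits of torsion-free, non-elementary, quasiconvex-cocompact groups: the limit is a group of the same kind, and the critical exponents converge. Two counting arguments replace the structure theory of approximate groups and the Patterson-Sullivan measures. We also show that the original bound on the codiameter of the limit can fail, and we correct it.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

Let $\Gamma$ be a discrete group of isometries of a proper metric space $X$ and let $x\in X$. The exponential growth rate of the orbit of $x$,
$$h_\Gamma := \limsup_{T\to+\infty}\frac1T\log\#\big(\Gamma x\cap\overline B(x,T)\big),$$
is the \emph{critical exponent} of $\Gamma$.

When $X$ is geodesic and Gromov-hyperbolic, the \emph{hull} of $\Gamma$ is the union of all geodesic lines with both endpoints in the limit set $\Lambda(\Gamma)$. A $\Gamma$-invariant set $Y\subseteq X$ has \emph{codiameter} $\leq D$ if for all $y,z\in Y$ some $g\in\Gamma$ satisfies $d(gy,z)\le D$. The group is \emph{quasiconvex-cocompact} if its hull has finite codiameter. Following \cite{Cav21}, let $\M(\delta,D)$ be the class of triples $(X,x,\Gamma)$ such that $X$ is proper, geodesic and $\delta$-hyperbolic, $\Gamma$ is discrete, torsion-free and non-elementary, and the hull contains $x$ and has codiameter $\le D$.

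The main theorem of \cite{Cav21} states that $\M(\delta,D)$ is closed under equivariant pointed Gromov-Hausdorff convergence and that $h_\Gamma$ is continuous on it. One detail of this statement has to be corrected. New geodesic lines can appear in the limit, so the codiameter of the hull can become larger than $D$ (Example \ref{ex-jump}). The remedy is not to insist on using all the lines. Call a \emph{core} of $\Gamma$ any $\Gamma$-invariant union of geodesic lines with endpoints in $\Lambda(\Gamma)$ that contains at least one line joining any two distinct points of $\Lambda(\Gamma)$. The hull is the largest core. Define $\M^*(\delta,D)$ like $\M(\delta,D)$, with ``some core'' in place of ``the hull''. By Corollary \ref{cor-classes},
\begin{equation}
\label{eq-classes}
\M(\delta,D)\subseteq\M^*(\delta,D)\subseteq\M(\delta,D+8\delta).
\end{equation}
We prove the following.

\begin{theorem}
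\label{theo-main}
Let $\delta,D\geq0$. Let $(X_n,x_n,\Gamma_n)$ be a sequence in $\M(\delta,D)$, or more generally in $\M^*(\delta,D)$, with equivariant pointed Gromov-Hausdorff limit $(X_\infty,x_\infty,\Gamma_\infty)$. Then
\begin{itemize}
\item[(i)] $(X_\infty,x_\infty,\Gamma_\infty)\in\M^*(\delta,D)\subseteq \M(\delta,D+8\delta)$;
\item[(ii)] $h_{\Gamma_n}$ converges to $h_{\Gamma_\infty}$.
\end{itemize}
\end{theorem}

This contains every assertion of the original theorem except the one disproved by Example \ref{ex-jump}. That assertion is recovered too when lines between points of $\Lambda(\Gamma_\infty)$ are unique, for instance when $X_\infty$ is CAT$(-1)$, because then the hull is the only core.

The hard part of (i) is the discreteness of $\Gamma_\infty$. In \cite{Cav21} it comes from a quasiconvex-cocompact version of the systole bound of Besson, Courtois, Gallot and Sambusetti \cite{BCGS21}. That bound rests on their Bishop-Gromov inequality \cite{BCGS17} and on the Breuillard-Green-Tao structure theorem for approximate groups \cite{BGT12}. We use instead a one-paragraph count of the conjugates of a maximal cyclic subgroup (Lemma \ref{lemma-conjugates}). It shows that a non-trivial element cannot almost fix a large ball. To get cocompactness we take limits of geodesic lines, and no convergence theory for the boundaries is needed.

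For (ii), \cite{Cav21} makes Coornaert's Patterson-Sullivan theory \cite{Coo93} quantitative. We count instead the ways of writing an element as a product of two elements of a ball (Proposition \ref{prop-growth}). This also gives the second theorem of \cite{Cav21}.

\begin{theorem}
\label{theo-growth}
In the situation of Theorem \ref{theo-main} there is $C\geq1$ such that, for all $n$ and all $T\geq0$,
$$C^{-1}e^{T h_{\Gamma_n}}\le\#\big(\Gamma_nx_n\cap\overline B(x_n,T)\big)\le Ce^{T h_{\Gamma_n}}.$$
\end{theorem}

No result of \cite{Cav21} is used. Apart from the basic properties of the Gromov boundary, we quote only textbook facts about a single hyperbolic group (Proposition \ref{prop-classical}), and these involve no constants. The relations with other work are as follows.
\begin{itemize}
\item[-] Counting the disjoint conjugates of a malnormal subgroup is a classical device for finite groups, familiar from the theorems of Jordan and Frobenius. Conjugates of tori are counted inside approximate groups in \cite{Hel08} and \cite{BGT11}. We have not seen Lemma \ref{lemma-conjugates} itself elsewhere. It uses a covering number, which a convergent sequence provides for free, whereas the bound of \cite{BCGS21} needs only $\delta$, $D$ and an upper bound on the entropy.
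\item[-] For one fixed action, Coornaert's orbit estimate has proofs without measures. Yang \cite{Yan19} uses an extension lemma that goes back to \cite{AL02}, and Valiunas \cite{Val19} treats word metrics using rational growth. Our lower bound is the usual submultiplicativity argument. Our upper bound needs no extension lemma, which makes its uniformity immediate. The geometric observation behind it is the one used to prove rapid decay for hyperbolic groups \cite{Har88}.
\item[-] Lower semicontinuity of the critical exponent under algebraic convergence in a fixed space is due to Bishop and Jones \cite{BJ97} and to Paulin \cite{Pau97}. Like \cite{Cav21}, we take limits along an ultrafilter.
\end{itemize}

\section{Preliminaries on metric spaces}
\label{sec-prelim}

Open and closed balls are written $B(x,r)$ and $\overline B(x,r)$, and $[y,z]$ stands for any geodesic segment from $y$ to $z$. A set is \emph{$E$-quasiconvex} if every segment with endpoints in it stays within distance $E$ of it.

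A \emph{triple} $(X,x,\Gamma)$ consists of a proper metric space, a basepoint and a subgroup of $\Isom(X)$ that is closed for the topology of uniform convergence on compact sets. We put
$$|g|:=d(x,gx),\qquad \Sigma_T=\Sigma_T(\Gamma):=\{g\in\Gamma: |g|\le T\},\qquad N(T):=\#\Sigma_T.$$
The sets $\Sigma_T$ are compact by the Arzel\`a-Ascoli theorem, so they are finite if $\Gamma$ is discrete. A discrete torsion-free group acts freely, so for such a group $N(T)=\#(\Gamma x\cap\overline B(x,T))$.

\begin{lemma}
\label{lemma-cut}
Let $X$ be geodesic, let $\Gamma$ be discrete and torsion-free, and let $\Gamma x$ be $E$-quasiconvex. Then $\Sigma_{2E+1}$ generates $\Gamma$, and $h_\Gamma\le\frac1t\log N(t+2E)$ for every $t>0$.
\end{lemma}
\begin{proof}
Let $k\geq1$ be an integer and $|g|\le kt$. Cut $[x,gx]$ into $k$ equal pieces and choose an orbit point $g_ix$ within $E$ of the $i$-th cut point, with $g_0=\id$ and $g_k=g$. Then $|g_{i-1}^{-1}g_i|\le t+2E$ for all $i$. Hence $\Sigma_{kt}\subseteq(\Sigma_{t+2E})^k$, which gives both claims.
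\end{proof}

\section{Convergence of group actions}
\label{sec-convergence}

\begin{defin}[\cite{Fuk86}]
An \emph{equivariant $\varepsilon$-approximation} from $(X,x,\Gamma)$ to $(X',x',\Gamma')$ consists of maps
$$f\colon B(x,\tfrac1\varepsilon)\to B(x',\tfrac1\varepsilon),\quad \varphi\colon\Sigma_{1/\varepsilon}(\Gamma)\to\Sigma_{1/\varepsilon}(\Gamma'),\quad\psi\colon\Sigma_{1/\varepsilon}(\Gamma')\to\Sigma_{1/\varepsilon}(\Gamma)$$
such that:
\begin{itemize}
\item[-] $f$ sends $x$ to $x'$, changes distances by less than $\varepsilon$, and has $\varepsilon$-dense image;
\item[-] $d(f(gy),g'f(y))<\varepsilon$ whenever $y,gy\in B(x,\frac1\varepsilon)$ and either $g'=\varphi(g)$ or $g=\psi(g')$.
\end{itemize}
Triples $(X_n,x_n,\Gamma_n)$ \emph{converge} to a triple $(X_\infty,x_\infty,\Gamma_\infty)$ if, for some $\varepsilon_n\to0$ and all large $n$, there are equivariant $\varepsilon_n$-approximations $(f_n,\varphi_n,\psi_n)$ from the former to the latter.
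\end{defin}

Fix such a sequence, with every $X_n$ geodesic, and fix a non-principal ultrafilter $\omega$ on $\mathbb N$. A property holds \emph{$\omega$-a.s.} if it holds on a set of indices belonging to $\omega$. Every sequence in a compact metric space has a limit along $\omega$, written $\olim$. A real sequence that has the same limit along every $\omega$ converges to it, and one that is $\omega$-a.s. bounded for every $\omega$ is bounded. Indeed, every infinite set of indices belongs to some $\omega$.

Sequences $y_n\in X_n$ and $g_n\in\Gamma_n$ are called \emph{bounded} if $d(x_n,y_n)$ and $|g_n|$ are bounded. For a bounded sequence of points we abbreviate
$$\olim y_n:=\olim f_n(y_n)\in X_\infty.$$

\begin{lemma}
\label{lemma-limits}
The following hold.
\begin{itemize}
\item[(i)] Every point of $X_\infty$ is the limit of a bounded sequence, and for bounded sequences $d(\olim y_n,\olim z_n)=\olim d(y_n,z_n)$.
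\item[(ii)] For every bounded sequence $g_n\in\Gamma_n$ there is a unique $g\in\Gamma_\infty$, denoted by $\olim g_n$, such that $g(\olim y_n)=\olim g_ny_n$ for all bounded $(y_n)$. The map $(g_n)\mapsto\olim g_n$ is a homomorphism onto $\Gamma_\infty$.
\item[(iii)] For every $r>0$ there is $K\in\mathbb N$ such that, for all large $n$, the ball $\overline B(x_n,4r)$ is a union of $K$ sets of diameter $\le r$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) restates the conditions on $f_n$. For (iii), cover the compact ball $\overline B(x_\infty,4r+1)$ by $K$ sets of diameter $\le r/2$ and take preimages under $f_n$.

In (ii) we have $|\varphi_n(g_n)|\le|g_n|+2\varepsilon_n$ for large $n$, so $g:=\olim\varphi_n(g_n)$ exists in $\Gamma_\infty$. The required identity is the limit of $d(f_n(g_ny_n),\varphi_n(g_n)f_n(y_n))<\varepsilon_n$. By (i) it determines $g$, and so it shows that the map is a homomorphism. Given $g\in\Gamma_\infty$, put $g_n=\psi_n(g)$. The condition on $\psi_n$, applied to the point of $[x_n,g_n^{-1}x_n]$ at distance $\min\{1,|g_n|\}$ from $x_n$, gives $|g_n|\le|g|+2+3\varepsilon_n$. So $(g_n)$ is bounded, and the same condition gives $\olim g_n=g$.
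\end{proof}

By (i), if $\gamma_n$ are geodesic lines in $X_n$ with $(\gamma_n(0))$ bounded, then $t\mapsto\olim\gamma_n(t)$ is a geodesic line in $X_\infty$. The same applies to segments with bounded endpoints, so $X_\infty$ is geodesic.

\section{Gromov hyperbolic metric spaces}
\label{sec-gromov}

In this section $X$ is proper, geodesic and \emph{$\delta$-hyperbolic}. The last condition means that the Gromov product $(a,b)_w=\frac12(d(w,a)+d(w,b)-d(a,b))$ satisfies
\begin{equation}
\label{eq-hyp}
(a,b)_w\geq\min\{(a,p)_w,(p,b)_w\}-\delta
\end{equation}
for all $a,b,p,w\in X$. Equivalently,
\begin{equation}
\label{eq-four}
d(w,p)+d(a,b)\le\max\{d(w,a)+d(p,b),\ d(w,b)+d(p,a)\}+2\delta.
\end{equation}
We use the following standard properties of the boundary $\partial X$ (see \cite{BH99}, \cite{CDP90}). Suppose $a_i\to\xi$ and $b_i\to\eta$, where $\xi,\eta\in\partial X$. If $\xi=\eta$, then $(a_i,b_i)_w\to+\infty$. If $\xi\neq\eta$, then a subsequence of the segments $[a_i,b_i]$ converges to a line joining $\xi$ to $\eta$. Moving the points $a_i$ by a bounded amount does not change their limit. The endpoints of a line $\gamma$ are written $\gamma^\pm$.

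\begin{lemma}
\label{lemma-segments}
Let $w,a,b\in X$.
\begin{itemize}
\item[(i)] $d(w,[a,b])\le(a,b)_w+2\delta$.
\item[(ii)] The midpoint $m$ of $[a,b]$ satisfies $d(w,m)\le\max\{d(w,a),d(w,b)\}-\frac12d(a,b)+2\delta$.
\item[(iii)] If $\gamma$ is a line, $a_i\to\gamma^-$ and $b_i\to\gamma^+$, then $d(w,\gamma)\le\liminf_i(a_i,b_i)_w+4\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
For $p\in[a,b]$, inequality \eqref{eq-four} reads
$$d(w,p)\le\max\{d(w,a)-d(p,a),\ d(w,b)-d(p,b)\}+2\delta.$$
Taking $d(p,a)=(w,b)_a$ gives (i), and taking $p=m$ gives (ii). In (iii) the products $(a_i,\gamma(-i))_w$ and $(\gamma(i),b_i)_w$ tend to infinity, while $(\gamma(-i),\gamma(i))_w\geq d(w,\gamma)-2\delta$ by (i). Now apply \eqref{eq-hyp} twice.
\end{proof}

\subsection{Cores}
The limit set $\Lambda(\Gamma)$ of a discrete group consists of the points of $\partial X$ that are limits of points of $\Gamma x$. The group is \emph{elementary} if $\#\Lambda(\Gamma)\le2$.

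\begin{lemma}
\label{lemma-core}
Let $Y$ be a core of a discrete group $\Gamma$.
\begin{itemize}
\item[(i)] Every point of the hull is within $4\delta$ of $Y$.
\item[(ii)] For all $a,b\in Y$, some line contained in $Y$ passes within $6\delta$ of both $a$ and $b$.
\item[(iii)] $Y$ is $14\delta$-quasiconvex.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $w$ lie on a line $\alpha$ with endpoints in $\Lambda(\Gamma)$. Apply Lemma \ref{lemma-segments}.(iii) to a line in $Y$ with the same endpoints, taking $a_i=\alpha(-i)$ and $b_i=\alpha(i)$.

(ii) Choose lines $\alpha,\beta\subseteq Y$ with endpoints in $\Lambda(\Gamma)$ such that $\alpha(0)=a$ and $\beta(0)=b$. If $d(a,b)\le3\delta$, then $\alpha$ will do, so suppose $d(a,b)>3\delta$. Since $(\alpha(-i),\alpha(i))_a=0$, one of the two products $(\alpha(\pm i),b)_a$ is at most $\delta$ by \eqref{eq-hyp}. The same holds for $\beta$. After reversing the lines if necessary, infinitely many $i\in\mathbb N$ satisfy
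$$(\alpha(i),b)_a\le\delta\qquad\text{and}\qquad(\beta(i),a)_b\le\delta.$$
For these $i$ we have $(\beta(i),b)_a=d(a,b)-(\beta(i),a)_b>2\delta$, so \eqref{eq-hyp} forces $(\alpha(i),\beta(i))_a\le2\delta$. Symmetrically, $(\alpha(i),\beta(i))_b\le2\delta$. Hence $\alpha^+\neq\beta^+$, and by Lemma \ref{lemma-segments}.(iii) a line in $Y$ joining these two points passes within $6\delta$ of $a$ and of $b$.

(iii) Let $w\in[a,b]$, and let $a',b'$ be points of the line given by (ii) that are within $6\delta$ of $a,b$. Then $(a',b')_w\le(a,b)_w+12\delta=12\delta$, and Lemma \ref{lemma-segments}.(i) applies.
\end{proof}

Parts (i) and (iii) give at once:

\begin{cor}
\label{cor-classes}
If a core has codiameter $\le D$ and contains $x$, then the hull has codiameter $\le D+8\delta$ and the orbit $\Gamma x$ is $(D+14\delta)$-quasiconvex. In particular \eqref{eq-classes} holds.
\end{cor}

\subsection{Torsion-free groups with a quasiconvex orbit}
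A discrete group of isometries of $X$ with a quasiconvex orbit is word-hyperbolic, and its boundary is equivariantly homeomorphic to its limit set. Since torsion-free virtually cyclic groups are cyclic, the classical description of the action of a hyperbolic group on its boundary takes the following form.

\begin{prop}[{\cite[\S8]{Gro87}, \cite[Chapter 8]{GH90}}]
\label{prop-classical}
Let $\Gamma$ be a discrete, torsion-free group of isometries of $X$ with a quasiconvex orbit.
\begin{itemize}
\item[(i)] If $\Gamma$ is elementary, it is cyclic (possibly trivial). Otherwise it contains a free group of rank two.
\item[(ii)] For every $g\ne\id$, the set $\Fix(g)$ of fixed points of $g$ in $\Lambda(\Gamma)$ has exactly two elements, and the stabilizer of this set in $\Gamma$ is cyclic.
\end{itemize}
\end{prop}

A subgroup $H$ of a group $G$ is \emph{malnormal} if $H\cap uHu^{-1}=\{\id\}$ for all $u\in G\setminus H$. The next statement is also well known.

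\begin{cor}
\label{cor-malnormal}
If moreover $\Gamma$ is non-elementary, then every $g\neq\id$ lies in a malnormal subgroup of infinite index.
\end{cor}
\begin{proof}
Let $H$ be the stabilizer of $\Fix(g)$. It is cyclic, so it has infinite index by Proposition \ref{prop-classical}.(i). If $t\in H\setminus\{\id\}$, then $t^2\ne\id$ fixes both points of $\Fix(g)$, so $\Fix(t)=\Fix(t^2)=\Fix(g)$. If also $utu^{-1}\in H$, then $u\Fix(g)=\Fix(utu^{-1})=\Fix(g)$, that is, $u\in H$.
\end{proof}

\section{\texorpdfstring{$\M^*(\delta,D)$}{M*(delta,D)} is closed under limits}
\label{sec-closed}

\subsection{Counting conjugates}
Our replacement for the systole bound is purely algebraic. As usual, $S^k$ is the set of products of $k$ elements of $S$.

\begin{lemma}
\label{lemma-conjugates}
Let $S$ be a finite symmetric generating set of a group $G$ with $\id\in S$, and let $K$ be an integer with $\#S^4\le K\cdot\#S$. Let $g\neq\id$ lie in a malnormal subgroup $H$ of infinite index. Then $u^{-1}gu\notin S^2$ for some $u\in S^{6K}$.
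\end{lemma}
\begin{proof}
Suppose not. Consider the graph whose vertices are the cosets $Hu$ and whose edges join $Hu$ to $Hus$ for $s\in S$. It is connected, locally finite and infinite. So for $0\le j<2K$ there is $u_j\in S^{3j}$ such that $Hu_j$ is at distance exactly $3j$ from the vertex $H$. The sets of vertices $V_j:=\{Hu_js:s\in S\}$ are then pairwise disjoint. Put
$$m_j:=\#\big(u_j^{-1}Hu_j\cap S^2\big).$$
This set contains $\id$ and $u_j^{-1}gu_j$, so $m_j\geq2$. If $Hu_js'=Hu_js$ with $s,s'\in S$, then $s's^{-1}\in u_j^{-1}Hu_j\cap S^2$. Hence $\#V_j\geq\#S/m_j$.

To each vertex $Hu$ attach the subgroup $u^{-1}Hu$. By malnormality, the subgroups attached to distinct vertices intersect trivially. The one attached to $Hu_js\in V_j$ contains $s^{-1}(u_j^{-1}Hu_j\cap S^2)s$, so it has at least $m_j-1$ non-trivial elements in $S^4$. Therefore
$$\#S^4\ \geq\ 1+\sum_{j=0}^{2K-1}\frac{\#S}{m_j}\,(m_j-1)\ \geq\ 1+K\cdot\#S,$$
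a contradiction.
\end{proof}

\subsection{The limit triple}
Until the end of Section \ref{sec-continuity} we work under the assumptions of Theorem \ref{theo-main}, with a fixed non-principal ultrafilter $\omega$. Let $Y_n\ni x_n$ be a core of $\Gamma_n$ of codiameter $\le D$, and put $E:=D+14\delta$. The orbits $\Gamma_nx_n$ are $E$-quasiconvex by Corollary \ref{cor-classes}. The counting functions of $\Gamma_n$ and $\Gamma_\infty$ are written $N_n$ and $N_\infty$.

\begin{prop}
\label{prop-no-small}
There is $R>0$ such that, for all large $n$, every $g\in\Gamma_n\setminus\{\id\}$ moves some point of $\overline B(x_n,R)$ by more than $1$.
\end{prop}
\begin{proof}
Let $r=2E+1$ and take $K$ from Lemma \ref{lemma-limits}.(iii). The set $S=\Sigma_r(\Gamma_n)$ generates $\Gamma_n$ by Lemma \ref{lemma-cut}. If $ux_n$ and $vx_n$ lie in the same one of the $K$ pieces of $\overline B(x_n,4r)$, then $v\in uS$. Hence $\#S^4\le N_n(4r)\le K\cdot\#S$. By Corollary \ref{cor-malnormal} and Lemma \ref{lemma-conjugates}, there is $u\in\Gamma_n$ with $|u|\le R:=6Kr$ and $u^{-1}gu\notin S$. The latter says that $d(ux_n,gux_n)>r\geq1$.
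\end{proof}

\begin{cor}
\label{cor-limit-group}
The following hold.
\begin{itemize}
\item[(i)] Two bounded sequences $g_n,g_n'\in\Gamma_n$ have the same limit if and only if $g_n=g_n'$ $\omega$-a.s.
\item[(ii)] $\Gamma_\infty$ is discrete, torsion-free and non-abelian.
\item[(iii)] For each $T\geq0$ we have $N_n(T)\le N_\infty(T)\le N_n(T+1)$ $\omega$-a.s.
\end{itemize}
\end{cor}
\begin{proof}
If $(g_n)$ is bounded and $g_n\neq\id$ $\omega$-a.s., then by Proposition \ref{prop-no-small} and Lemma \ref{lemma-limits} the element $\olim g_n$ moves some point of $\overline B(x_\infty,R)$ by at least $1$. This proves (i). It also shows that $\id$ is isolated in $\Gamma_\infty$, so $\Gamma_\infty$ is discrete.

If $(\olim g_n)^k=\id$ with $k\geq1$, then $g_n^k=\id$ $\omega$-a.s. by (i), and so $g_n=\id$ $\omega$-a.s. Thus $\Gamma_\infty$ is torsion-free. Each $\Gamma_n$ is non-abelian by Proposition \ref{prop-classical}, so its generating set $\Sigma_{2E+1}(\Gamma_n)$ contains two elements that do not commute. By (i), their limits do not commute either. This proves (ii).

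If $N_n(T)\geq k$ $\omega$-a.s., then by (i) the limits of $k$ distinct elements of $\Sigma_T(\Gamma_n)$ are $k$ distinct elements of $\Sigma_T(\Gamma_\infty)$. This gives the first inequality in (iii). For the second, write each of the finitely many elements of $\Sigma_T(\Gamma_\infty)$ as a limit. Then $\omega$-a.s. the $n$-th terms are distinct and lie in $\Sigma_{T+1}(\Gamma_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}.(i)]
The space $X_\infty$ is proper and geodesic, and \eqref{eq-four} passes to the limit. The group $\Gamma_\infty$ is discrete and torsion-free by Corollary \ref{cor-limit-group}. Let
$$Z:=\{\olim y_n:\ (y_n)\text{ bounded},\ y_n\in Y_n\}.$$
This set is $\Gamma_\infty$-invariant and contains $x_\infty$. It is closed, being the zero set of the $1$-Lipschitz function $\olim y_n\mapsto\olim d(y_n,Y_n)$ on $X_\infty$. It has codiameter $\le D$: given bounded $y_n,z_n\in Y_n$, any elements $g_n\in\Gamma_n$ with $d(g_ny_n,z_n)\le D$ form a bounded sequence, and we may take its limit.

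We check that $Z$ is a core. By Lemma \ref{lemma-core}.(ii) and a passage to the limit, each point of $Z$ lies on a line contained in $Z$, and any two points of $Z$ are within $6\delta$ of one such line. (For the first claim, use that each $Y_n$ is a union of lines.) A line in $Z$ stays within $D$ of $\Gamma_\infty x_\infty$, so its endpoints lie in $\Lambda(\Gamma_\infty)$. Now let $\xi\neq\eta$ be points of $\Lambda(\Gamma_\infty)$, and take orbit points $a_i\to\xi$ and $b_i\to\eta$. There are segments $[a_i',b_i']\subseteq Z$ whose endpoints are within $6\delta$ of $a_i$ and $b_i$. A subsequence of them converges to a line joining $\xi$ to $\eta$, and this line lies in the closed set $Z$. So $Z$ is a core.

By Corollary \ref{cor-classes} the orbit $\Gamma_\infty x_\infty$ is quasiconvex. Since $\Gamma_\infty$ is non-abelian, it is non-elementary by Proposition \ref{prop-classical}.(i).
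\end{proof}

\section{Continuity of the critical exponent}
\label{sec-continuity}

Lemma \ref{lemma-cut} bounds the critical exponent from above in terms of a single ball. We need an estimate in the other direction.

\begin{prop}
\label{prop-growth}
For every $\sigma>0$ there is an integer $J=J(\sigma,\delta,E)$ with the following property. Let $\Gamma$ be a discrete, torsion-free group of isometries of a proper, geodesic, $\delta$-hyperbolic space, with $\Gamma x$ $E$-quasiconvex. If $s\geq\sigma$ and $s>h_\Gamma$, then
$$N(T)\le 2J\cdot N(2J)\cdot e^{sT}\qquad\text{for all }T\geq0.$$
\end{prop}
\begin{proof}
Put $L=E+2\delta+1$, and choose an integer $J\geq L$ with $\sum_{j\geq J}e^{\sigma(L-j)}\le\frac12$. Since $s>h_\Gamma$, the number $A:=\sup_{T\geq0}N(T)e^{-sT}\geq 1$ is finite.

We count the pairs $(g,g')\in\Sigma_T\times\Sigma_T$ according to their product $w=gg'$. Let $j=\lfloor T-\frac12|w|\rfloor\geq 0$, so that $w\in\Sigma_{2T-2j}$. The point $gx$ is within $T$ of both $x$ and $wx$. By Lemma \ref{lemma-segments}.(ii) it is within $j+1+2\delta$ of the midpoint of $[x,wx]$, hence within $j+L$ of an orbit point that depends only on $w$. So at most $N(j+L)$ pairs have product $w$, and
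$$N(T)^2\le\sum_{0\le j\le T}N(2T-2j)\,N(j+L)\le Ae^{2sT}\sum_{j\geq0}e^{-2sj}N(j+L).$$
Divide by $e^{2sT}$, take the supremum over $T$, and divide by $A$. This gives
$$A\le\sum_{j\geq0}e^{-2sj}N(j+L)\le J\cdot N(2J)+A\sum_{j\geq J}e^{s(L-j)}\le J\cdot N(2J)+\frac A2.$$
Hence $A\le2J\cdot N(2J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}.(ii)]
For each $t>0$, Lemma \ref{lemma-cut} and Corollary \ref{cor-limit-group}.(iii) give $\omega$-a.s.
$$h_{\Gamma_n}\le\tfrac1t\log N_n(t+2E)\le\tfrac1t\log N_\infty(t+2E).$$
So $\ell:=\olim h_{\Gamma_n}$ is finite, and letting $t\to+\infty$ we get $\ell\le h_{\Gamma_\infty}$.

Conversely, let $s>\ell$ and $J=J(s,\delta,E)$. For each $T\geq0$, Proposition \ref{prop-growth} and Corollary \ref{cor-limit-group}.(iii) give $\omega$-a.s.
$$N_\infty(T)\le N_n(T+1)\le2J\cdot N_n(2J)\cdot e^{s(T+1)}\le2J\cdot N_\infty(2J)\cdot e^{s(T+1)}.$$
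The first and last terms do not involve $n$, so $h_{\Gamma_\infty}\le s$. Thus $\ell=h_{\Gamma_\infty}$. As $\omega$ was arbitrary, the sequence $h_{\Gamma_n}$ converges to $h_{\Gamma_\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-growth}]
The exponents of the groups $\Gamma_n$ and $\Gamma_\infty$ are finite by Lemma \ref{lemma-cut}, and positive because these groups contain free groups of rank two. By Theorem \ref{theo-main}.(ii) they lie in one interval $[\sigma,\tau]\subset(0,+\infty)$. Let $J=J(\sigma,\delta,E)$. The sequence $N_n(2J)$ is bounded, since Corollary \ref{cor-limit-group}.(iii) holds for every $\omega$. The upper bound now follows from Proposition \ref{prop-growth} by letting $s$ decrease to $h_{\Gamma_n}$. For the lower bound,
$$N_n(T)\geq e^{(T-2E)h_{\Gamma_n}}\geq e^{-2E\tau}e^{Th_{\Gamma_n}}.$$
The first inequality is Lemma \ref{lemma-cut} when $T>2E$, and is trivial otherwise.
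\end{proof}

\section{An example}
\label{sec-example}

The proof in \cite{Cav21} identifies the hull of $\Gamma_\infty$ with the limit of the hulls of the groups $\Gamma_n$. Only one inclusion holds in general, and the class $\M(\delta,D)$ need not be closed.

\begin{ex}
\label{ex-jump}
Let $F$ be the free group on $a,b$, let $\mathcal T$ be its Cayley tree with edges of length $1$, and let $x$ be the identity vertex. Fix an integer $k\geq2$. For $0\le t\le1$, form the metric graph $X_t$ by attaching to $\mathcal T$, for every $g\in F$, an arc of length $k+t$ from $g$ to $ga^k$. The group $F$ acts freely and cocompactly on $X_t$, with limit set $\partial X_t$. The tree $\mathcal T$ is isometrically embedded in $X_t$, and every point is within $\frac{k+1}2$ of it. So \eqref{eq-four} holds in $X_t$ with $\delta=2k+2$.

Let $t>0$. A line that enters an added arc must run through all of it, which is impossible because the arc is longer than the distance between its ends. So the hull is $\mathcal T$. Its quotient is a wedge of two circles of length $1$, and therefore $(X_t,x,F)\in\M(\delta,1)$.

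The map $X_t\to X_0$ that fixes $\mathcal T$ and rescales the added arcs is equivariant, $1$-Lipschitz, and has a $(1+\frac tk)$-Lipschitz inverse. Hence $(X_{1/n},x,F)$ converges to $(X_0,x,F)$. In $X_0$, however, the added arcs from $a^{kj}$ to $a^{k(j+1)}$, $j\in\mathbb Z$, form a geodesic line, so they lie in the hull. The midpoint of such an arc is at distance at least $\frac{k+1}2$ from the midpoint of every edge of $\mathcal T$. The hull of the limit thus has codiameter at least $\frac{k+1}2>1$, and $(X_0,x,F)\notin\M(\delta,1)$.

Since $\frac{k+1}2=\frac\delta4$ and $k$ is arbitrary, the term $8\delta$ in Theorem \ref{theo-main}.(i) has the correct order of magnitude.
\end{ex}

\begin{thebibliography}{BCGS21}

\bibitem[AL02]{AL02}
G.~Arzhantseva and I.~Lysenok.
\newblock Growth tightness for word hyperbolic groups.
\newblock {\em Math. Z.}, 241:597--611, 2002.

\bibitem[BCGS17]{BCGS17}
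G.~Besson, G.~Courtois, S.~Gallot, and A.~Sambusetti.
\newblock Curvature-free Margulis lemma for Gromov-hyperbolic spaces.
\newblock arXiv:1712.08386, 2017.

\bibitem[BCGS21]{BCGS21}
G.~Besson, G.~Courtois, S.~Gallot, and A.~Sambusetti.
\newblock Finiteness theorems for Gromov-hyperbolic spaces and groups.
\newblock arXiv:2109.13025, 2021.

\bibitem[BGT11]{BGT11}
E.~Breuillard, B.~Green, and T.~Tao.
\newblock Approximate subgroups of linear groups.
\newblock {\em Geom. Funct. Anal.}, 21:774--819, 2011.

\bibitem[BGT12]{BGT12}
E.~Breuillard, B.~Green, and T.~Tao.
\newblock The structure of approximate groups.
\newblock {\em Publ. Math. IH\'ES}, 116:115--221, 2012.

\bibitem[BH99]{BH99}
M.~Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer, 1999.

\bibitem[BJ97]{BJ97}
C.~Bishop and P.~Jones.
\newblock Hausdorff dimension and Kleinian groups.
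\newblock {\em Acta Math.}, 179:1--39, 1997.

\bibitem[Cav21]{Cav21}
N.~Cavallucci.
\newblock Continuity of critical exponent of quasiconvex-cocompact groups under Gromov-Hausdorff convergence.
\newblock arXiv:2105.11764, 2021.

\bibitem[CDP90]{CDP90}
M.~Coornaert, T.~Delzant, and A.~Papadopoulos.
\newblock {\em G\'eom\'etrie et th\'eorie des groupes}.
\newblock Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[Coo93]{Coo93}
M.~Coornaert.
\newblock Mesures de Patterson-Sullivan sur le bord d'un espace hyperbolique au sens de Gromov.
\newblock {\em Pacific J. Math.}, 159:241--270, 1993.

\bibitem[Fuk86]{Fuk86}
K.~Fukaya.
\newblock Theory of convergence for Riemannian orbifolds.
\newblock {\em Japan. J. Math. (N.S.)}, 12:121--160, 1986.

\bibitem[GH90]{GH90}
\'E.~Ghys and P.~de~la Harpe, editors.
\newblock {\em Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}.
\newblock Progr. Math. 83, Birkh\"auser, 1990.

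\bibitem[Gro87]{Gro87}
M.~Gromov.
\newblock Hyperbolic groups.
\newblock In {\em Essays in group theory}, MSRI Publ. 8, pages 75--263. Springer, 1987.

\bibitem[Har88]{Har88}
P.~de~la Harpe.
\newblock Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 307:771--774, 1988.

\bibitem[Hel08]{Hel08}
H.~A. Helfgott.
\newblock Growth and generation in $\mathrm{SL}_2(\mathbb Z/p\mathbb Z)$.
\newblock {\em Ann. of Math.}, 167:601--623, 2008.

\bibitem[Pau97]{Pau97}
F.~Paulin.
\newblock On the critical exponent of a discrete group of hyperbolic isometries.
\newblock {\em Differential Geom. Appl.}, 7:231--236, 1997.

\bibitem[Val19]{Val19}
M.~Valiunas.
\newblock A note on growth of hyperbolic groups.
\newblock arXiv:1901.10321, 2019.

\bibitem[Yan19]{Yan19}
W.~Yang.
\newblock Statistically convex-cocompact actions of groups with contracting elements.
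\newblock {\em Int. Math. Res. Not.}, 2019. arXiv:1612.03648.

\end{thebibliography}

\end{document}
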